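\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for uniqueness of the equilibrium state]{On the threshold for uniqueness of the equilibrium state under non-uniform specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{pavlov}, Pavlov proved that an expansive system has a unique equilibrium state if its specification gaps $f(n)$ and the partial sum variations $g(n)$ of the potential satisfy $\liminf (f(n)+g(n))/\ln n=0$. He asked for the true transition point.

For bounded $f$ we determine it exactly: uniqueness is guaranteed if and only if $\sum_n ne^{-2g(n)}=\infty$. The borderline is thus $g(n)=\ln n+\frac12\ln\ln n$. For general $f$, put $\kappa=P(\phi)-\min\phi$. We prove uniqueness and the K-property when $\liminf (g(n)+\kappa f(n))/\ln n<1$, and full support when $\liminf (g(n)+2\kappa f(n))/\ln n<1$. Examples show that these constants are optimal. In particular, uniqueness and full support have different thresholds.
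\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When does a continuous potential $\phi$ on a dynamical system $(X,T)$ have only one equilibrium state? For expansive systems the classical answer is Bowen's \cite{bowen}: it suffices that two quantities be bounded. One is the gap $f(n)$ needed to join orbit segments of length $n$. The other is the amount $g(n)$ by which the $n$th partial sum of $\phi$ can vary along nearby orbit segments. We call $(X,T,\phi)$ an \emph{$(f,g)$-system} if it is expansive and admits such bounds $f$ and $g$ (see Section~\ref{defs}). Pavlov showed that both bounds may grow.

\begin{theorem}[\cite{pavlov}]\label{pavthm}
An $(f,g)$-system with $\liminf_{n} \frac{f(n)+g(n)}{\ln n}=0$ has a unique equilibrium state, which is fully supported and has the K-property.
\end{theorem}

Logarithmic growth can destroy uniqueness. For $f$ this was shown in \cite{KOR,pavlov16}, and for $g(n)=(1+\epsilon)\ln n$ it follows from the double Hofbauer potential \cite{CL,hofbauer}. Pavlov remarked that his argument tolerates $\liminf g(n)/\ln n<1/6$, and posed the problem of locating the transition, which he expected at $C\ln n$ for some $C\in[1/6,1]$. Wang and Wu have since extended his theorem to flows with non-uniform structure, keeping the hypothesis $\liminf (f+g)/\ln n=0$ (see \cite[Section 2]{LWW}), and Wang \cite{wang} has studied the K-property for systems with non-uniform structure.

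Our results replace the sublogarithmic hypothesis. Throughout,
\[
\kappa=P(\phi)-\min\phi ,
\]
where $P(\phi)$ is the topological pressure. When $\phi=0$, $\kappa$ is the topological entropy.

\begin{theorem}\label{mainthm}
An $(f,g)$-system has a unique equilibrium state if
\begin{equation}\label{star}
\limsup_{N\to\infty}\ \frac{e^{-2\kappa f(N)}}{(1+f(N))^2}\sum_{n=1}^N n\,e^{-2g(n)}=\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{suppthm}
Every equilibrium state of an $(f,g)$-system is fully supported if
\[
\limsup_{N\to\infty}\ \frac{e^{-2\kappa f(N)}}{1+f(N)}\sum_{n=1}^N e^{-g(n)}=\infty .
\]
This holds in particular if $\liminf_n \frac{g(n)+2\kappa f(n)}{\ln n}<1$.
\end{theorem}

\begin{theorem}\label{Kthm}
An $(f,g)$-system with $\liminf_n \frac{g(n)+\kappa f(n)}{\ln n}<1$ has a unique equilibrium state, and that state has the K-property.
\end{theorem}

For bounded $f$, Theorem~\ref{mainthm} has an exact converse.

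\begin{theorem}\label{potthm}
Let $g\geq 0$ be nondecreasing with $\sum_n ne^{-2g(n)}<\infty$. There is a potential on the full $2$-shift which has more than one equilibrium state, and whose $n$th partial sum varies by at most $g(n)$ on each $n$-cylinder for all large $n$.
\end{theorem}

\begin{corollary}\label{iffcor}
For nondecreasing $g\ge 0$, the following are equivalent.
\begin{enumerate}
\item $\sum_n ne^{-2g(n)}=\infty$.
\item On every expansive system with specification, every potential with partial sum variation bounds $g(n)+O(1)$ has a unique equilibrium state.
\end{enumerate}
When they hold, the equilibrium state is fully supported.
\end{corollary}

(For the last assertion, $ne^{-g(n)}\le\sum_{j\le n}e^{-g(j)}$, so (1) forces $\sum e^{-g(n)}=\infty$.) Thus Pavlov's constant is $C=1$, and $g(n)=\ln n+a\ln\ln n$ guarantees uniqueness exactly when $a\le 1/2$. The double Hofbauer potential, and Berbee's criterion \cite{berbee} for a different measure of variation, might suggest the condition $\sum e^{-g(n)}=\infty$ instead. By Theorem~\ref{potthm}, that condition does not suffice.

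The coefficients of $f$ in our theorems are also optimal.

\begin{theorem}\label{gapthm}
There are subshifts with non-uniform specification whose entropy $h$ and gap bounds $f$ behave as follows.
\begin{enumerate}
\item $hf(n)\le \ln n+O(1)$, and there are two measures of maximal entropy with disjoint supports.
\item For any given $c>1/2$: $hf(n)\le c\ln n+O(1)$, and some measure of maximal entropy is not fully supported.
\end{enumerate}
\end{theorem}

For $1/2<c<1$, the measure in (2) is the unique measure of maximal entropy, by Theorem~\ref{Kthm}.

\begin{remark}
Some questions remain. For $\phi=0$, Theorem~\ref{mainthm} gives uniqueness when $\liminf (hf(n)-\ln n+\ln\ln n)=-\infty$, so a window of width $\ln\ln n$ separates it from Theorem~\ref{gapthm}(1). We do not know whether (\ref{star}) alone implies the K-property. We also do not treat the non-uniform transitivity property of \cite{pavlov}.
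\end{remark}

As in \cite{pavlov16,pavlov}, we glue together orbit segments typical for two equilibrium states and find that the pressure is too large. From \cite{pavlov} we take the use of the maximal ergodic theorem to make the junctions recognizable. A junction has positional entropy $\ln n$ and costs energy about $g(n)$. This balance goes back to Thouless \cite{thouless}, and pairs of junctions appear in the scaling analysis of the inverse-square Ising chain \cite{AYH}. The new point is that \emph{pairs} of segments of opposite types and comparable lengths can be decoded on all scales simultaneously. An inequality of Kraft--McMillan type \cite{mcmillan} then bounds their total weight, which is essentially $\sum ne^{-2g(n)}$. We cut orbits at times resembling the cone points of Ornstein--Zernike theory \cite{CIV}. The product argument of Ledrappier \cite{ledrappier}, used in \cite{pavlov} for the K-property, would lose a factor of $2$, so we work directly with the Pinsker factor.

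Section~\ref{defs} fixes definitions, and Section~\ref{partition} collects estimates on partition functions. Section~\ref{proofs} proves Theorems~\ref{mainthm}--\ref{Kthm}. Section~\ref{examples} constructs the examples of Theorems~\ref{potthm} and \ref{gapthm}.

\section{Definitions}\label{defs}

Let $T$ be a homeomorphism of a compact metric space $(X,d)$ with more than one point. A \textbf{potential} is a continuous function $\phi:X\to\mathbb R$. We write
\[
S_n\phi=\sum_{i=0}^{n-1}\phi\circ T^i,\qquad d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),
\]
and $B_n(x,\epsilon)=\{y: d_n(x,y)<\epsilon\}$. A set is \textbf{$(n,\epsilon)$-separated} if its distinct points satisfy $d_n\ge\epsilon$. Intervals of times are intervals of integers. We put $\ln^+t=\max(\ln t,0)$ and $\ln^-t=\max(-\ln t,0)$.

\begin{definition}
Let $f:\mathbb N\to\mathbb N\cup\{0\}$ and $g:\mathbb N\to[0,\infty)$ be nondecreasing. We call $(X,T,\phi)$ an \textbf{$(f,g)$-system} if there is $\delta>0$ with the following properties.
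\begin{enumerate}
\item (\textbf{Expansivity}) If $d(T^ix,T^iy)\le\delta$ for all $i\in\mathbb Z$, then $x=y$.
\item (\textbf{Non-uniform specification}) Given points $x_1,\dots,x_k$, lengths $\ell_1,\dots,\ell_k$ and gaps $m_i\ge\max(f(\ell_i),f(\ell_{i+1}))$, some $z\in X$ satisfies $d_{\ell_i}(T^{s_i}z,x_i)<\delta$ for all $i$, where $s_i=\sum_{j<i}(\ell_j+m_j)$.
\item (\textbf{Partial sum variation bounds}) If $d_n(x,y)<\delta$, then $|S_n\phi(x)-S_n\phi(y)|\le g(n)$.
\end{enumerate}
\end{definition}

These are the standing hypotheses of \cite{pavlov}. Specification implies (2) with $f$ constant. On subshifts we choose the metric and $\delta$ so that $d(x,y)<\delta$ means $x_0=y_0$.

An \textbf{equilibrium state} is an invariant probability measure $\mu$ with $h(\mu)+\int\phi\,d\mu=P(\phi)$. For expansive systems, entropy is upper semicontinuous, equilibrium states exist, and almost every ergodic component of one is again an equilibrium state \cite{walters}. The \textbf{Pinsker $\sigma$-algebra} of $\mu$ consists of the sets $Q$ for which $\{Q,Q^c\}$ has zero entropy. The measure has the \textbf{K-property} if this $\sigma$-algebra is trivial.

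We use the maximal ergodic theorem in the following form.

\begin{theorem}[see \cite{walters}]\label{maxerg}
Let $\mu$ be invariant, $A$ Borel and $\lambda>0$. The set of $x$ such that, for some $j\ge1$, more than $\lambda j$ of the points $x,\dots,T^{j-1}x$ lie in $A$ has measure at most $\mu(A)/\lambda$. The same holds with the points $T^{-j}x,\dots,T^{-1}x$.
\end{theorem}

We also need the local entropy formula.

\begin{theorem}[\cite{BK}]\label{BKthm}
If $\mu$ is ergodic with finite entropy, then for $\mu$-a.e.\ $x$,
\[
\lim_{\eta\to0}\liminf_{t\to\infty}-\tfrac1t\ln\mu(B_t(x,\eta))=h(\mu).
\]
\end{theorem}

\section{Partition functions and changes of scale}\label{partition}

In this section and the next, $(X,T,\phi)$ is an $(f,g)$-system. Subtracting a constant from $\phi$, we assume $P(\phi)=0$, so that $\min\phi=-\kappa$.

Fix $0<\epsilon\le\delta/2$. By expansivity and compactness there is $r\geq 1$ such that
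\begin{equation}\label{rdef}
d(T^ix,T^iy)\le\delta\ \text{ for all }|i|\le r\quad\Longrightarrow\quad d(x,y)<\epsilon/4 .
\end{equation}
For an integer $N>2r$ we put
\[
F=f(N)+2r,\qquad M=F+1 .
\]
For each $L$, fix a maximal $(L,\epsilon/4)$-separated set $\Sigma_L\subset X$. Since $P(\phi)=0$,
\begin{equation}\label{sigma}
\sum_{z\in\Sigma_L}e^{S_L\phi(z)}\le e^{o(L)} .
\end{equation}

\begin{lemma}\label{shadow}
Let $x_1,\dots,x_k\in X$, $\ell_1,\dots,\ell_k\le N-2r$ and $F'\ge F$. Put $s_i=\sum_{j<i}(\ell_j+F')$ and $L=s_{k+1}$. There is $z\in\Sigma_L$ with $d_{\ell_i}(T^{s_i}z,x_i)<\epsilon/2$ for all $i$, and
\[
S_L\phi(z)\ge\sum_{i=1}^k\big(S_{\ell_i}\phi(x_i)-g(\ell_i)-\kappa F'\big).
\]
\end{lemma}

\begin{proof}
Apply non-uniform specification to the points $T^{-r}x_i$ with lengths $\ell_i+2r$ and gaps $F'-2r$. By (\ref{rdef}), the $r$th iterate of the resulting point shadows the $x_i$ within $\epsilon/4$. Let $z\in\Sigma_L$ be at $d_L$-distance less than $\epsilon/4$ from that iterate. The inequality follows from the definition of $g$ and from $\phi\ge-\kappa$.
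\end{proof}

Applying the lemma, with $\epsilon$ small, to all sequences formed from two distinct points shows that $T$ has positive topological entropy. Hence $\kappa>0$.

For $A\subset X$, define
\[
Z(A,\ell)=\sup\Big\{\sum_{x\in S}e^{S_\ell\phi(x)} : S\subset A\text{ is $(\ell,\epsilon)$-separated}\Big\}.
\]
If every point of $A$ lies in at least $q$ members of a finite family $(A_i)$, then clearly
\begin{equation}\label{multi}
qZ(A,\ell)\le\sum_iZ(A_i,\ell).
\end{equation}

\begin{lemma}\label{submult}
There is $C_0=C_0(\epsilon)\ge1$ such that, for all sets $A_i$ and times $0=t_0<\dots<t_k$,
\[
Z\Big(\bigcap_{i=1}^kT^{-t_{i-1}}A_i,\ t_k\Big)\le\prod_{i=1}^kC_0Z(A_i,t_i-t_{i-1}).
\]
\end{lemma}

\begin{proof}
Given $A$ and $\ell$, choose $x_1,x_2,\ldots\in A$ greedily: $x_j$ lies outside the balls $B_\ell(x_i,\epsilon)$ with $i<j$, and maximizes $e^{S_\ell\phi}$ among such points up to a factor of $2$. The process terminates. It partitions $A$ into cells of $d_\ell$-diameter at most $\delta$, with $e^{S_\ell\phi}\le 2e^{S_\ell\phi(x_j)}$ on the $j$th cell.

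Fix a finite partition $\mathcal P$ of $X$ into sets of diameter less than $\epsilon$, and subdivide each cell according to the $\mathcal P$-names of the first $r$ and last $r$ iterates. By (\ref{rdef}), two points in the same piece satisfy $d_\ell<\epsilon$. The suprema of $e^{S_\ell\phi}$ over the pieces sum to at most $C_0Z(A,\ell)$, where $C_0=2|\mathcal P|^{2r}$.

Do this for each $A_i$. A $(t_k,\epsilon)$-separated set contains at most one point with any given itinerary of pieces.
\end{proof}

\begin{lemma}\label{measbd}
Let $\mu$ be an ergodic equilibrium state and $\xi>0$. There are Borel sets $R$ of measure arbitrarily close to $1$, and constants $C_R$, such that
\[
\mu(R\cap Y)\le C_Re^{\xi t}Z(Y,t)\qquad\text{for all Borel $Y$ and all $t\ge1$.}
\]
\end{lemma}

\begin{proof}
For each $\eta>0$, expansivity gives $s$ with $B_t(x,\epsilon)\subset T^{-s}B_{t-2s}(T^sx,\eta)$ for all $x$ and $t>2s$. So Theorem~\ref{BKthm} yields $\liminf-\frac1t\ln\mu(B_t(x,\epsilon))\ge h(\mu)$ a.e. Also $\frac1tS_t\phi\to-h(\mu)$ a.e. Hence we can choose $R$ and $C_R$ with $\mu(B_t(x,\epsilon))\le C_Re^{\xi t+S_t\phi(x)}$ for all $x\in R$ and all $t$. Now cover $R\cap Y$ by the balls centered at a maximal $(t,\epsilon)$-separated subset of $R\cap Y$.
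\end{proof}

\begin{definition}
A \textbf{pattern} is a finite sequence $p=((A_1,\ell_1),\dots,(A_j,\ell_j))$ with $A_i\subset X$ and $1\le\ell_i\le N-2r$. Its \textbf{length} is $\sum_i(\ell_i+F)$, and its \textbf{weight} is
\[
w(p)=\prod_iZ(A_i,\ell_i)\,e^{-g(\ell_i)-\kappa F}.
\]
Put $s_i=\sum_{i'<i}(\ell_{i'}+F)$. A point $z$ \textbf{follows} $p$ if there are $x_i\in A_i$ with $d_{\ell_i}(T^{s_i}z,x_i)<\epsilon/2$ for all $i$. The intervals $[s_i,s_i+\ell_i)$ are the \textbf{blocks} of $p$.

Given a finite set $\mathcal C$ of patterns, a \textbf{$(k,L)$-parsing} of $z$ is an element of $\mathcal C^k$ whose concatenation has length $L$ and is followed by $z$.
\end{definition}

\begin{lemma}\label{kraft}
If for all $k$ and $L$ every point has at most $K^k$ $(k,L)$-parsings, then $\sum_{p\in\mathcal C}w(p)\le K$.
\end{lemma}

\begin{proof}
Let $p$ be any pattern of length $L$, and take $(\ell_i,\epsilon)$-separated sets $S_i\subset A_i$. Lemma~\ref{shadow} assigns to each tuple in $\prod S_i$ a point of $\Sigma_L$ that follows $p$. By separation, this assignment is injective. Hence $w(p)$ is at most the sum of $e^{S_L\phi(z)}$ over those $z\in\Sigma_L$ that follow $p$.

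Sum this over all concatenations of $k$ members of $\mathcal C$. Their lengths are $O(k)$, so (\ref{sigma}) gives $(\sum_{\mathcal C}w(p))^k\le K^ke^{o(k)}$. Let $k\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{mainthm}, \ref{suppthm} and \ref{Kthm}}\label{proofs}

We begin with uniqueness. Until the end of the proof of Theorem~\ref{mainthm}, suppose that $\mu_+$ and $\mu_-$ are distinct ergodic equilibrium states, and put $\beta=1/100$. The two measures are mutually singular, so there are disjoint compact sets $E_\pm$ with $\mu_\alpha(E_\alpha)>1-\beta/4$ for $\alpha=\pm$. Let
\[
K_+=\{x:d(x,E_+)\le d(x,E_-)\},\qquad K_-=X\setminus K_+,
\]
and $\epsilon=\frac12\min(\delta,d(E_+,E_-))$. Then $E_\alpha\subset K_\alpha$, and
\begin{equation}\label{apart}
\text{no point is at distance less than $\epsilon/2$ from both $E_\alpha$ and $K_{-\alpha}$.}
\end{equation}
In this part, \emph{$n$ and $m$ always denote powers of $2$}. The constants $C,C_1,c>0$ do not depend on $N$, $n$ or $m$, and $C$ may change from line to line.

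Let $A^\alpha_\ell$ be the set of $x$ with the following property: for every $j\le\ell$, at least $(1-\beta)j$ of the first $j$, and at least $(1-\beta)j$ of the last $j$, of the points $x,\dots,T^{\ell-1}x$ lie in $E_\alpha$. Put
\[
a_\alpha(n)=\frac1n\sum_{\ell=n}^{3n}Z(A^\alpha_\ell,\ell).
\]
Note that $\ln^+a_\alpha(m)=O(m)$.

We would like $a_\alpha(n)$ to be bounded below. Our first estimate says that it can be small only if $a_\alpha$ is large at larger scales.

\begin{proposition}\label{lower}
There are $n_0$ and numbers $\rho(m)\ge0$ with $\sum_m\rho(m)<\infty$ such that, for $n\ge n_0$ and $\alpha=\pm$, we have $a_\alpha(n)>0$ and
\[
\ln^-a_\alpha(n)\le C+\sum_{m\ge2n}\rho(m)\,\frac nm\,\ln^+a_\alpha(m).
\]
\end{proposition}

\begin{proof}
It suffices to treat each $\alpha$ separately, and we omit it from the notation.

Let $G$ be the set of $x$ such that, for all $j\ge1$, at least $(1-\beta)j$ of $x,\dots,T^{j-1}x$ and at least $(1-\beta)j$ of $T^{-j}x,\dots,T^{-1}x$ lie in $E$. Let $H\subset G$ be the set of $x$ such that, for all $j\geq 1$, at least $j/2$ of $x,\dots,T^{j-1}x$ lie in $G$. Theorem~\ref{maxerg} gives $\mu(G^c)<1/2$, and then $\mu(H)>0$.

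Let $\pi(j)$ be the measure of the set of points of $H$ whose first return time to $H$ is $j$, and put
\[
\rho_0(m)=\sum_{m/3<j<3m}j\,\pi(j).
\]
By Kac's formula, $\sum_m\rho_0(m)\le4$. Choose $n_0$ with $\sum_{m\ge2n_0}\rho_0(m)<1/12$.

Fix $n\ge n_0$ and a number $a'>a(n)$ with $8C_0a'\le1$. (If there is none, there is nothing to prove.) Define
\[
q(\ell)=\begin{cases}\dfrac1{4C_0na'}&\text{if }n\le\ell\le3n,\\[8pt]
\dfrac n{4C_0m^2\max(1,a(m))}&\text{if }\ell>3n\text{ and }m\le\ell<2m.\end{cases}
\]
In the second case $m\ge2n$, so $\sum_{\ell\ge n}C_0q(\ell)Z(A_\ell,\ell)\le\frac14+\frac14$.

A \emph{division} of $x$ is a sequence $0=t_0<\dots<t_k$ with $k\geq 1$, all $T^{t_i}x\in G$, and all $\ell_i:=t_i-t_{i-1}\ge n$. For a division we have $T^{t_{i-1}}x\in A_{\ell_i}$. Fix $\xi>0$ and put
\[
Q(x)=\sum_{\text{divisions of }x}e^{-\xi t_k}\prod_{i=1}^kq(\ell_i).
\]
Take $R$ from Lemma~\ref{measbd} with $\mu(R\cap H)>0$. That lemma and Lemma~\ref{submult} give $\int_RQ\,d\mu\le C_R\sum_k2^{-k}<\infty$. Fix $x\in R\cap H$ with $Q(x)<\infty$ that satisfies the ergodic theorem for the functions used below.

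We construct divisions of $x$ as follows. Put $s_0=0$. Given $t_{i-1}$, let $s_i$ be the first time $\ge t_{i-1}+n$ at which $x$ visits $H$. Let $t_i$ be any time in $[s_i,s_i+n)$ at which $x$ visits $G$. There are at least $n/2$ choices at each step. So for every $k$, one of the resulting divisions satisfies
\begin{equation}\label{onediv}
\sum_{i=1}^k\ln\frac{nq(\ell_i)}2\le\xi t_k+\ln Q(x).
\end{equation}

Call step $i$ \emph{long} if $\ell_i>3n$, and in that case define $m_i$ by $m_i\le\ell_i<2m_i$. Let $s_i'$ be the last visit to $H$ before $s_i$. Then $s_{i-1}\le s_i'<t_{i-1}+n$, so the times $s'_i$ are distinct, and
\[
\ell_i-2n<s_i-s_i'<\ell_i+n .
\]
For a long step this gives $m_i/3<s_i-s_i'<3m_i$. Let $\psi(m)\ge0$ be $O(m)$. Apply the ergodic theorem to the function that vanishes off $H$, and equals $\sum_{m\ge2n,\ m/3<j<3m}\psi(m)$ at the points of $H$ with return time $j$. As $k\to\infty$, we obtain
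\begin{equation}\label{longsteps}
\sum_{i\text{ long}}\psi(m_i)\le t_k\Big(3\sum_{m\ge2n}\frac{\rho_0(m)\psi(m)}m+o(1)\Big).
\end{equation}
Taking $\psi(m)=2m$ shows that, for large $k$, the long steps have total length at most $t_k/2$. So there are at least $t_k/6n$ other steps. Each of them contributes $-\ln(8C_0a')\ge0$ to the left side of (\ref{onediv}). A long step contributes $-\psi(m_i)$, where now
\[
\psi(m)=\ln(8C_0)+2\ln(m/n)+\ln^+a(m).
\]
Combine (\ref{onediv}) and (\ref{longsteps}), divide by $t_k$, and let $k\to\infty$ and then $\xi\to0$. The result is
\[
-\ln(8C_0a')\le18\sum_{m\ge2n}\rho_0(m)\frac nm\psi(m)\le C+18\sum_{m\ge2n}\rho_0(m)\frac nm\ln^+a(m).
\]
The right side is finite, so we may let $a'\downarrow a(n)$.
\end{proof}

Now fix $N>2r$. Let $\mathcal N$ be the set of powers of two with $\max(n_0,M)\le n\le(N-2r)/4$, and put
\[
y(n)=\frac nM\,e^{-g(4n)-\kappa F}.
\]
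Our goal is to bound $\sum_{n\in\mathcal N}y(n)^2$ independently of $N$. The next proposition is the heart of the argument.

\begin{proposition}\label{pairs}
$\sum_{n\in\mathcal N}y(n)^2a_+(n)a_-(n)\le2$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ consist of the patterns $((A^-_\ell,\ell),(A^+_{\ell'},\ell'))$ with $(\ell,\ell')\in[n,3n]^2$ for some $n\in\mathcal N$. Each pair lies in at most two of these squares, so
\[
\sum_{p\in\mathcal C}w(p)\ge\frac{M^2}2\sum_{n\in\mathcal N}y(n)^2a_+(n)a_-(n).
\]
By Lemma~\ref{kraft}, it suffices to show that a point $z$ has at most $M^{2k}$ $(k,L)$-parsings.

Give the time $t$ the sign $\alpha$ if $d(T^tz,E_\alpha)<\epsilon/2$. By (\ref{apart}), no time has both signs. Let $I=[u,v)$ and $J=[u',v')$ be blocks of opposite signs in two parsings of $z$. We claim that
\begin{equation}\label{nest}
u\in J\quad\Longrightarrow\quad|I|\le2\beta(v'-u)\ \text{ and }\ |I|\le2\beta(v-u').
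\end{equation}
Indeed, $[u,v')$ is a final piece of $J$, so at most $\beta(v'-u)$ of its times carry the sign of $I$. It begins with an initial piece of $I$ of length $\min(|I|,v'-u)$. Hence $(1-\beta)\min(|I|,v'-u)\le\beta(v'-u)$, which gives the first inequality and shows that $I\subset J$. The same argument applied to the initial piece $[u',v)$ of $J$ gives the second.

Consider two $(k,L)$-parsings that agree up to a certain pattern. Let the next patterns have block lengths $(\ell_1,\ell_1')$ and $(\ell_2,\ell_2')$.

Suppose that $\ell_2>\ell_1+F$. Then the plus block of the first parsing starts inside the minus block of the second. By (\ref{nest}), $\ell_1'\le2\beta(\ell_1+F+\ell_1')\le10\beta\ell_1'$, which is false.

Suppose that $\ell_1=\ell_2$ and $\ell_2'>\ell_1'+F$. Let $J=[u',v')$ be the plus block of the second parsing. The current pattern of the first parsing ends at a time in $J$. Since $v'\le L$, another pattern starts there. Now any pattern that starts at a time $u\in J$ has a minus block of length at most $2\beta(v'-u)$, by (\ref{nest}). Its total length is at most six times that, hence less than $v'-u$. So it too ends in $J$. By induction the first parsing never reaches $L$, a contradiction.

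Thus, given the earlier patterns, there are at most $M$ choices for $\ell$ and then at most $M$ choices for $\ell'$.
\end{proof}

To use Proposition~\ref{lower}, we must control $a_\alpha$ at large scales, where $g$ may be very large. We do this using only one smaller scale. Put
\[
\Lambda(n)=\ln^-a_+(n)+\ln^-a_-(n),\qquad\theta(m)=\frac{\ln^+a_+(m)+\ln^+a_-(m)}m .
\]

\begin{proposition}\label{upper}
There is $C_1$ such that, for all $n\in\mathcal N$ and $m\ge2n$,
\[
n\theta(m)\le C_1\big(1+\ln^-y(n)+\Lambda(n)\big).
\]
\end{proposition}

\begin{proof}
For signs $\sigma,\tau$ and $n\le\ell\le4n$, let $B^{\sigma\tau}_\ell$ be the set of $x$ with the following property: for every $j\le n$, among the points $x,\dots,T^{\ell-1}x$, at least $j/24-1$ of the first $j$ lie in $K_\sigma$, and at least $j/24-1$ of the last $j$ lie in $K_\tau$. Choose $\sigma,\tau$ to maximize
\[
b=\frac1n\sum_{\ell=n}^{4n}Z(B^{\sigma\tau}_\ell,\ell).
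\]

\emph{Step 1: a bound for $b$.} Let $\mathcal C$ consist of the patterns whose sets are, in order,
\[
A^-,\quad A^+\ (\text{only if }\sigma=-),\quad B^{\sigma\tau},\quad A^-\ (\text{only if }\tau=+),\quad A^+ .
\]
The $A$-blocks have any lengths in $[n,3n]$, and the $B$-block has any length in $[n,4n]$. In a concatenation of such patterns, the two block ends that meet at any junction have opposite signs, and at least one of them belongs to an $A$-block.

Suppose two $(k,L)$-parsings of $z$ agree up to the start of a block other than the last, and that this block ends at times $e$ and $e'$ with $e+F<e'\le e+n$. The interval $[e+F,e')$, of length $j\le n$, is an initial piece of the next block of the first parsing. It is also a final piece of the current block of the second. By (\ref{apart}),
\[
(1-\beta)j+j/24-1\le j,
\]
so $j\le31$. The possible ends lie in an interval of diameter $3n$, so there are at most $3(F+32)\le96M$ of them. The end of the last block is determined by $L$.

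Let $i_\pm\in\{1,2\}$ be the numbers of $A^\pm$-blocks in a pattern, and put $i=1+i_++i_-$. Lemma~\ref{kraft} gives $b\,a_+(n)^{i_+}a_-(n)^{i_-}y(n)^i\le96^i$. Hence
\begin{equation}\label{bbd}
\ln^+b\le C+5\ln^-y(n)+2\Lambda(n).
\end{equation}

\emph{Step 2: cutting long segments.} Given $x$, color the time $t$ with $\sigma'$ if $T^tx\in K_{\sigma'}$. Call $t$ \emph{bad} if it lies in an interval of length at most $n$ in which its own color has density less than $1/24$, and \emph{good} otherwise. If $t$ is good and $j\le n$, then each of $[t,t+j)$ and $[t-j,t)$ contains at least $j/24-1$ times of the color of $t$.

In a window of length $n$, the bad times of one color are covered by intervals in which that color has density less than $1/24$, all lying within an interval of length $3n$. A minimal subcover covers no time more than twice. So there are at most $6n/24$ bad times of each color, and the window contains at least $n/2$ good times.

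Let $x\in A^\alpha_\ell$ with $2kn\le\ell<2(k+1)n$ and $k\ge1$. Put $t_0=0$ and $t_k=\ell$, and choose good times $t_i\in[2in,2in+n)$ for $0<i<k$. Let $\sigma_i$ be the color of $t_i$ for $0<i<k$, and put $\sigma_0=\sigma_k=\alpha$. Then
\[
n\le t_i-t_{i-1}\le4n\quad\text{and}\quad T^{t_{i-1}}x\in B^{\sigma_{i-1}\sigma_i}_{t_i-t_{i-1}} .
\]
There are at least $(n/2)^{k-1}$ such choices for each $x$. By (\ref{multi}) and Lemma~\ref{submult},
\[
\sum_{2kn\le\ell<2(k+1)n}Z(A^\alpha_\ell,\ell)\le(2/n)^{k-1}\,2^{k-1}(C_0nb)^k\le n(4C_0b)^k .
\]
Summing over $m/2n\le k\le3m/2n$ gives $a_\alpha(m)\le2\max(1,4C_0b)^{3m/2n}$. Together with (\ref{bbd}), this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We show that the existence of $\mu_\pm$ contradicts (\ref{star}). The constant $C_1$ does not depend on $n_0$, so we may increase $n_0$ until $C_1\sum_{m\ge2n_0}\rho(m)\le1/2$. For $n\in\mathcal N$, put
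\[
D(n)=\sum_{m\ge2n}\rho(m)\,n\theta(m).
\]
Propositions~\ref{lower} and \ref{upper} give
\[
\Lambda(n)\le C+D(n)\le C+\tfrac12\big(1+\ln^-y(n)+\Lambda(n)\big).
\]
Hence $\Lambda(n)\le C+\ln^-y(n)$.

If $y(n)\ge1$, then $\Lambda(n)\le C$, and Proposition~\ref{pairs} gives $y(n)^2\le2e^{\Lambda(n)}\le C$. So $y(n)\le C$ in all cases. Proposition~\ref{upper} now gives $n\theta(m)\le C+2C_1\ln^-y(n)$, and therefore
\[
y(n)^2\le Ce^{-cn\theta(m)}\qquad(m\ge2n).
\]
The sum of $n\theta e^{-cn\theta}$ over all powers of two $n$ is bounded uniformly in $\theta\ge0$. Thus
\[
\sum_{n\in\mathcal N}y(n)^2D(n)\le C\sum_m\rho(m)\sum_nn\theta(m)e^{-cn\theta(m)}\le C .
\]
Also $e^{-D(n)}\le Ce^{-\Lambda(n)}\le Ca_+(n)a_-(n)$, so $\sum_{\mathcal N}y(n)^2e^{-D(n)}\le C$ by Proposition~\ref{pairs}. Since $1\le D+e^{-D}$, we conclude that
\[
\sum_{n\in\mathcal N}y(n)^2\le C .
\]

For $n\in\mathcal N$ we have $\sum_{4n\le j<8n}je^{-2g(j)}\le32M^2e^{2\kappa F}y(n)^2$. These ranges cover all $j$ with $8\max(n_0,M)\le j\le N-2r$. The smaller values of $j$ contribute at most $CM^2$. Each term with $N-2r<j\le N$ is at most $2r+1$ times the term with $j=N-2r$. Hence, for all $N>2r$,
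\[
\sum_{j=1}^Nje^{-2g(j)}\le CM^2e^{2\kappa F}\le C(1+f(N))^2e^{2\kappa f(N)} .
\]
This contradicts (\ref{star}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suppthm}]
Suppose some equilibrium state is not fully supported. Then some ergodic one has support $Y\ne X$. Choose $v\notin Y$ and $\epsilon=\min(\delta/2,d(v,Y))$. For every $\xi>0$, Lemmas~\ref{measbd} and \ref{submult} give $1/2\le C_Re^{\xi k\ell}(C_0Z(Y,\ell))^k$ for all $k$. Hence $Z(Y,\ell)\ge1/C_0$ for every $\ell$.

Consider the patterns $((Y,\ell),(\{v\},1))$ with $\ell\le N-2r$. Suppose two parsings of $z$ agree up to a certain pattern and continue with lengths $\ell_1$ and $\ell_2>\ell_1+F$. Then some iterate of $z$ is at distance less than $\epsilon/2$ from both $v$ and $Y$, which is impossible. So Lemma~\ref{kraft} applies with $K=M$, and gives
\[
\sum_{\ell\le N-2r}e^{-g(\ell)}\le CMe^{2\kappa F}
\]
with $C$ independent of $N$. The remaining $2r$ terms are at most $1$ each, so this contradicts the hypothesis.

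For the last assertion, note that $\sum_{n\le N}e^{-g(n)}\ge Ne^{-g(N)}$, and that $f(N)=O(\ln N)$ along the relevant subsequence because $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Kthm}]
Since $\sum_{n\le N}ne^{-2g(n)}\ge\frac12N^2e^{-2g(N)}$ and $\kappa>0$, condition (\ref{star}) holds. So there is a unique equilibrium state $\mu$, and it is ergodic. Suppose that its Pinsker $\sigma$-algebra is nontrivial, and fix a small $\eta>0$.

There are a finite zero-entropy partition $\mathcal Q$ and an integer $J$ with the following property. Let $\omega_t(x)$ denote the element of $\mathcal Q$ containing $T^tx$. Then every interval $[F,F+J)$ contains some $F'$ with
\begin{equation}\label{mismatch}
\mu\{\omega_0=\omega_{F'}\}\le\eta .
\end{equation}
Indeed, if the Pinsker factor is atomic, it is a cyclic permutation of at least two atoms, and we take these atoms and $J=2$. Otherwise, take a Pinsker partition whose elements have measure at most $\eta/2$. By the mean ergodic theorem, the average of the left side of (\ref{mismatch}) over $F'\in[F,F+J)$ tends to $\sum_{Q\in\mathcal Q}\mu(Q)^2\le\eta/2$ as $J\to\infty$, uniformly in $F$.

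Choose a compact subset of each element of $\mathcal Q$ so that their union $E$ has $\mu(E^c)\le\eta$. Let $\epsilon\le\delta/2$ be smaller than the distance between any two of these sets. Take $N$ large, put $n=\lfloor(N-2r)/3\rfloor$, and choose $F'\in[F,F+J)$ satisfying (\ref{mismatch}). Let
\[
W=\{x\in E:\omega_0(x)\ne\omega_{F'}(x)\},\qquad\text{so that }\mu(W^c)\le2\eta .
\]
Call $t$ \emph{good} for $x$ if, for every $j\geq 1$, each of $[t,t+j)$ and $[t-j,t)$ contains at most $j/3$ times at which the orbit of $x$ is outside $W$. By Theorem~\ref{maxerg}, time $0$ is good with probability at least $1-12\eta$.

Fix $\xi>0$, and put $L=(2k+1)n$ with $k$ large. By the ergodic theorem, the Shannon--McMillan--Breiman theorem for $\mathcal Q$, and Lemma~\ref{measbd}, there is a set $Y$ such that:
\begin{itemize}
\item all points of $Y$ have the same name $\omega_0\dots\omega_{L-1}$;
\item for each point of $Y$, at most $13\eta L$ times in $[0,L)$ are not good;
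\item $Y$ contains an $(L,\epsilon)$-separated set $S$ with $\sum_{x\in S}e^{S_L\phi(x)}\ge e^{-3\xi L}$.
\end{itemize}
Consider the windows $[(2i-1)n,2in)$ for $1\le i\le k$. Call a window \emph{poor} for $x\in S$ if it contains fewer than $n/2$ good times. At most $78\eta k$ windows are poor. Choose a cut $t_i$ in each window: its first time if the window is poor, and any good time otherwise. There are at least $(n/2)^{(1-78\eta)k}$ choices. The cuts split the orbit segment of $x$ over $[0,L)$ into $k+1$ pieces, with lengths in $[n,3n]$. Apply Lemma~\ref{shadow} to these pieces with gap $F'$. We obtain $z\in\Sigma_{L'}$, where $L'=L+(k+1)F'$, with
\[
S_{L'}\phi(z)\ge S_L\phi(x)-(k+1)(g(N)+\kappa F').
\]

We claim that each $z$ arises from at most $2^k(F'+1)^k$ choices of $x$ and cuts. Fix the set of poor windows. Suppose that $x$ and $x'$ give the same $z$, that their first $i-1$ cuts agree, and that their $i$th cuts are good times $t$ and $t'$ with $j:=t'-t-F'>0$. For $0\le s<j$, the iterate of $z$ at time $t+s+iF'$ is at distance less than $\epsilon/2$ from both $T^{t+s}x$ and $T^{t+s+F'}x'$. Since $t$ and $t'$ are good, there is an $s$ for which both of these points lie in $W$. They then lie in the same element of $\mathcal Q$. As $x$ and $x'$ have the same name, this means $\omega_{t+s}(x)=\omega_{t+s+F'}(x)$, contradicting $T^{t+s}x\in W$. So each cut has at most $F'+1$ possible values, given the earlier ones. Finally, $z$ and the cuts determine $x$, because $S$ is separated. This proves the claim.

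Now sum $e^{S_{L'}\phi(z)}$ over all choices and use (\ref{sigma}). Letting $k\to\infty$ and then $\xi\to0$ gives
\[
(1-78\eta)\ln(n/2)\le g(N)+\kappa F'+\ln(2F'+2).
\]
Here $F'\le f(N)+2r+J$, and $r$ and $J$ do not depend on $N$. Since $\kappa>0$, it follows that $\liminf(g(N)+\kappa f(N))/\ln N\ge1-78\eta$. For small $\eta$ this contradicts the hypothesis.
\end{proof}

\section{Examples}\label{examples}

Our first example is a variant of Hofbauer's potential \cite{hofbauer}, in which the length of a run is replaced by the depth of an excursion of a walk. Matching descents with ascents by depth is familiar from the theory of random walks (see \cite{NP}). The phase transition is established by Peierls' contour method.

\begin{proof}[Proof of Theorem~\ref{potthm}]
\emph{Step 1: smoothing $g$.} We find $b(1)\ge b(2)\ge\dots>0$, tending to $0$, whose partial sums $\gamma(n)=b(1)+\dots+b(n)$ satisfy
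\begin{equation}\label{gamma}
\sum_{p\ge1}2p\,e^{-2\gamma(p)}\le\frac14,\qquad g(n)-\gamma(n)\to\infty .
\end{equation}
By hypothesis and monotonicity, the sequence $u_s=2^se^{-g(2^s)}$, $s\ge0$, is square-summable. Choose a positive square-summable sequence $u_s'$ with $u_s'/u_s\to\infty$, and put $v_s=\sum_{t\geq 0}2^{-|s-t|/4}u_t'$. Then $v$ is square-summable, $v_s\geq u_s'$, and $2^{-1/4}\le v_{s+1}/v_s\le2^{1/4}$.

Define $\gamma(2^s)=C+\ln(2^s/v_s)$, and interpolate linearly. The increments $\gamma(2^{s+1})-\gamma(2^s)$ lie in $[\frac34\ln2,\frac54\ln2]$, so the slopes decrease to $0$. For $2^s\le n<2^{s+1}$ we have
\[
g(n)-\gamma(n)\ge\ln(v_s/u_s)-C-1 ,
\]
and $\sum_ppe^{-2\gamma(p)}\le2e^{-2C}\sum_sv_s^2$. So any large $C$ gives (\ref{gamma}) together with $b(1)\ge b(2)$.

Next, choose $N_1<N_2<\cdots$ so that $g(n)-\gamma(n)\ge1+\sum_{p'\le p}3p'b(p')$ for $n\ge N_p$. Choose integers $M_p\ge2^p\cdot3pb(p)N_p$. Then for $n\ge N_1$,
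\begin{equation}\label{slack}
\sum_{p\ge1}3p\,b(p)\min(1,n/M_p)\le g(n)-\gamma(n).
\end{equation}

\emph{Step 2: the potential.} To $x\in\{-1,1\}^{\mathbb Z}$ associate the walk with $h(0)=0$ and $h(t+1)-h(t)=x_t$. If the walk returns to the level $h(i)$ after time $i$, first doing so at time $j$, we call $[i,j)$ an \emph{excursion}. It is \emph{upward} or \emph{downward} according to the sign of $x_i$. Its \emph{depth} is $p=\max_{i\le t\le j}|h(t)-h(i)|$, and its \emph{charge} is $b(p)$. It is \emph{slow} if $j-i>M_p$.

A slow excursion spreads its charge equally over the sites of $[i,j)$. Any other excursion places its whole charge at $i$. Let $-\phi(x)$ be the total charge placed at the site $0$. Note that $\phi(-x)=\phi(x)$.

An excursion containing a site $t$ starts at the last visit, up to time $t$, to its initial level. If its depth is $p$, that level is within $p$ of $h(t)$. So a site lies in at most $3p$ excursions of depth $p$. Discarding all excursions longer than $J$ makes $\phi$ locally constant, and changes it by at most
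\[
\sup\{b(p):M_p>J\}+\sum_p\frac{3pb(p)}{\max(J,M_p)} .
\]
This tends to $0$ as $J\to\infty$, so $\phi$ is continuous.

The quantity $-S_n\phi(x)$ is the charge placed on $[0,n)$, and it has three sources. First, there are the excursions contained in $[0,n)$, which are determined by $x_0\dots x_{n-1}$.

Second, there are the other excursions starting in $[0,n)$, say at $i_1>i_2>\cdots$. The levels $h(n),h(i_1),\dots,h(i_k)$ are distinct, and the walk stays on one side of $h(i_k)$ during $(i_k,n]$. So the excursion at $i_k$ has depth at least $k$. These excursions therefore have total charge at most $\gamma(n)$.

Third, there are slow excursions starting before $0$. Those that contribute contain the site $0$, so their contribution is at most the left side of (\ref{slack}).

The last two contributions are nonnegative. Hence $S_n\phi$ varies by at most $g(n)$ on each $n$-cylinder when $n\ge N_1$.

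\emph{Step 3: a symmetry.} Let $\Omega_N$ be the set of sequences equal to $1$ outside $[0,N)$. Consider either the whole walk of some $x\in\Omega_N$, or a finite piece of a walk that goes from one of its extreme values to the other. We claim that the upward and downward excursions completed within it have the same total charge.

For two levels $k$ and $k+p$ in its range, list the visits to these levels and merge repetitions. The resulting alternating list begins and ends with different values. It therefore contains $(k,k+p,k)$ as often as $(k+p,k,k+p)$. These triples count, respectively, the upward excursions from $k$ and the downward excursions from $k+p$ of depth at least $p$. Summing over $k$, for each $p$, proves the claim.

\emph{Step 4: the contour estimate.} For $x\in\Omega_N$, let $\mathcal H(x)$ be the total charge of all its excursions. By Step 3, this is twice the charge of the downward ones. Let $\mathbb P_N$ be the probability measure on $\Omega_N$ proportional to $e^{-\mathcal H}$. We show that $\mathbb P_N(x_i=-1)\le1/4$ for every $i$.

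Suppose that $x_i=-1$, and put $k=\max_{t\le i}h(t)$. Then $i$ lies in a downward excursion $[u,v)$ from level $k$. Let $p$ be its depth, and let $t$ be the first time in it with $h(t)=k-p$. Reverse the signs of $x$ on $[u,t)$ to obtain $x'\in\Omega_N$, with walk $h'$.

We compare the downward excursions of $x$ and $x'$. Those starting before $u$ end by time $u$, so they are unchanged. Those starting at or after $t$ are also unchanged. The downward excursions of $x$ starting in $[u,t)$ are those completed by time $t$, together with one of each depth $1,\dots,p$; the latter start at the last visits before $t$ to the levels $k-p+1,\dots,k$. The downward excursions of $x'$ starting in $[u,t)$ are all completed by time $t$. They are the reflections of the upward excursions of $x$ completed within $[u,t]$. By Step 3,
\[
\mathcal H(x')=\mathcal H(x)-2\gamma(p).
\]

The data $x'$, $p$ and $k$ determine $x$. Indeed, $t$ is the first time at which $h'=k+p$, and $u$ is the last earlier time at which $h'=k$. Moreover $k\le h'(i)<k+2p$, so for given $x'$ and $p$ there are at most $2p$ values of $k$. By (\ref{gamma}),
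\[
\mathbb P_N(x_i=-1)\le\sum_p2pe^{-2\gamma(p)}\le\frac14 .
\]

\emph{Step 5: two equilibrium states.} For $x\in\Omega_N$, the number $\mathcal H(x)+S_N\phi(x)$ is the charge placed outside $[0,N)$. The excursions that start in $[0,N)$ and leave it have total charge at most $\gamma(N)$, as in Step 2. An excursion starting at $i<0$ has depth at least $|i|$, and exists only if $|i|\le N$. No excursion starts at $i\ge N$. So $|\mathcal H+S_N\phi|\le2\gamma(N)=o(N)$.

Since $\Omega_N$ contains one point of each $N$-cylinder, for $\lambda>0$ we have
\[
P(\phi+\lambda x_0)-P(\phi)=\lim_{N\to\infty}\frac1N\ln\int e^{\lambda(x_0+\dots+x_{N-1})}\,d\mathbb P_N\ge\frac\lambda2 ,
\]
by Jensen's inequality and Step 4. Hence every equilibrium state $\mu_\lambda$ of $\phi+\lambda x_0$ has $\int x_0\,d\mu_\lambda\ge1/2$. By upper semicontinuity of entropy, a limit point of $\mu_\lambda$ as $\lambda\downarrow0$ is an equilibrium state of $\phi$ with the same property. Its image under $x\mapsto-x$ is a different one.
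\end{proof}

We turn to unbounded gaps. The next subshift is of the kind used in \cite{KOR,pavlov16}, with a sharper count.

\begin{proof}[Proof of Theorem~\ref{gapthm}(1)]
Put $f(n)=\lceil\log_2n\rceil+5$. On the alphabet $\{0,\pm1,\pm2\}$, forbid adjacent nonzero letters of opposite signs. Also forbid the words $u0^kv$ in which $u$ and $v$ are nonempty words without zeros and $1\le k<\max(f(|u|),f(|v|))$. Filling gaps with zeros shows that this subshift has non-uniform specification with gap bounds $f$.

Give a word $w$ the weight $2^{-|w|}$. Consider the words of length $n$ that begin and end with nonzero letters, and let $\ell_1,\dots,\ell_k$ be the lengths of their maximal nonzero runs. The choices for each run have total weight $2$. The choices for the zeros between runs $i$ and $i+1$ have total weight at most $1/(16\max(\ell_i,\ell_{i+1}))$. We have
\[
\sum_{\ell'\ge1}\frac{(\ell')^{-1/2}}{\max(\ell,\ell')}\le4\ell^{-1/2}.
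\]
Insert the factor $\sqrt{n/\ell_k}\ge1$, and sum over $\ell_k,\dots,\ell_1$ in turn. The total weight of these words is then at most
\[
\sum_{k\ge1}2^k\,16^{1-k}\,4^{k-1}\cdot2n=8n .
\]
So the entropy is $h=\ln2$. It is attained by the uniform Bernoulli measures on $\{1,2\}^{\mathbb Z}$ and on $\{-1,-2\}^{\mathbb Z}$.
\end{proof}

In the last example, a special letter imposes tests on both of its sides, and all the tests can be passed by adjusting the gaps.

\begin{proof}[Proof of Theorem~\ref{gapthm}(2)]
Fix $m\ge1$ and a positive multiple $q$ of $6$. Put $B=q^2/18$, $L_0=0$, and $L_j=B^j$ for $j\ge1$. Let $A=(\mathbb Z/q\mathbb Z)^{m+4}$, with coordinates indexed by $0,\dots,m-1,u,v,u',v'$.

Write $j\ge1$ as $j=km+t$ with $0\le t<m$. A word $w\in A^{L_j}$ passes \emph{forward test $j$} if at least one of the following sums vanishes:
\[
\text{(i) }\sum_{L_{j-1}<i\le L_j}w_i^u,\qquad\text{(ii) }\sum_{i\le L_j}w_i^v,\qquad\text{(iii) }w^t_{L_j}+\sum_{i<L_j}\binom ikw_i^t .
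\]
\emph{Backward test $j$} is the same test applied to the reversed word, with $u',v'$ in place of $u,v$. Let $X\subset(A\cup\{*\})^{\mathbb Z}$ be the subshift in which every word of $A^{L_j}$ immediately after a $*$ passes forward test $j$, and every such word immediately before a $*$ passes backward test $j$. Then $X$ contains $A^{\mathbb Z}$ and the constant sequence of stars.

Given its earlier letters, a uniformly random word passes a test with probability at most $3/q$. If $\ell\ge2B^J$, the first $J$ forward tests and the first $J$ backward tests use disjoint positions. So at most a proportion $(3/q)^{2J}$ of $A^\ell$ can occur between two stars. The sum of these proportions over $\ell\ge0$ is at most
\[
\sum_{J\ge0}2B^{J+1}(9/q^2)^J=4B<|A|/2 .
\]
Give each word $w$ the weight $|A|^{-|w|}$. Then the words $w{*}$ with $w$ star-free that can follow a star have total weight less than $1/2$. So $X$ has $O(n^2|A|^n)$ words of length $n$, and $h=(m+4)\ln q$. Thus the uniform Bernoulli measure on $A^{\mathbb Z}$ has maximal entropy and is not fully supported.

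We claim that $X$ has non-uniform specification with $f(n)=\lfloor(1+\log_Bn)/m\rfloor+1$. Place words of $X$ at admissible distances. Call the positions in the gaps and in the two outer half-lines \emph{free}; we fill them with letters of $A$. Each maximal star-free run can be treated separately. Consider a run of length $\ell\le\infty$ that follows a star, and a forward test $j$ with $L_j\le\ell$.

If $[1,L_j]$ has no free position, the test is already passed. If $(L_{j-1},L_j]$ has a free position, use its $u$-coordinate to make (i) vanish. Otherwise $(L_{j-1},L_j]$ lies inside one of the given words, and the gap before that word lies in $[1,L_{j-1}]$. This gap has length at least $f(B^{j-1})=k+1$. If $L_{j+1}>\ell$, which happens for at most one $j$, use a $v$-coordinate of the gap to make (ii) vanish. In the remaining case $L_j\le\ell/2$, and we assign the test to this gap.

Process the gaps from left to right. The tests assigned to a gap $[a,a+s)$ have distinct pairs $(k,t)$ with $k<s$, and they involve no later gap. The matrix $\big(\binom{a+i}k\big)_{0\le i,k<s}$ has determinant $1$: by Vandermonde's identity it is a product of two unitriangular matrices. So we can make (iii) vanish for all of these tests at once.

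The backward tests are handled symmetrically. They use $u'$, $v'$, and the coordinates $0,\dots,m-1$ in the second half of the run only, so they do not interfere with the forward tests. This proves the claim.

Finally,
\[
hf(n)\le\frac{(m+4)\ln q}{m\ln(q^2/18)}\,\ln n+O(1),
\]
and the coefficient tends to $1/2$ as $m,q\to\infty$.
\end{proof}

\end{document}
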